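\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\proc}[1]{\textnormal{\textsc{#1}}}
\newcommand{\ntscd}[2]{#1\xrightarrow{\mathsf{NTSCD}}#2}
\newcommand{\dod}[3]{#1\xrightarrow{\mathsf{DOD}}\{#2,#3\}}
\newcommand{\En}{\mathit{En}}
\newcommand{\anc}{\mathit{anc}}
\newcommand{\sz}{\|G\|}

\title{Strong Control Closure in Linear Time\\ and Tight Bounds for Strong Control Dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the strong control closure of any set of nodes in any directed graph can be computed in linear time. The previous bound was cubic. Linear total time also suffices to maintain the closure of a growing set, as program slicing requires. Non-termination sensitive control dependence (NTSCD) can be listed in time linear in the size of the graph and of the output. For decisive order dependence (DOD) on control flow graphs, we give an algorithm running in time $O(|V|+|V|\sqrt D+D)$, where $D$ is the size of the output. Under the $k$-Cycle Hypothesis, the term $|V|\sqrt D$ cannot be improved by a polynomial factor at any output size $D=|V|^\gamma$ with $0<\gamma<2$.
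\end{abstract}

\section{Introduction}

A program slicer has to find the branching statements that influence a given set of statements~\cite{Weiser,FOW}. If the slice must preserve non-termination, or if the program has no exit, classical control dependence is not enough. Ranganath et al.~\cite{Ranganath} defined two relations for this setting. \emph{Non-termination sensitive control dependence (NTSCD)} records which branches decide whether a statement is certain to be executed. \emph{Decisive order dependence (DOD)} records which branches decide the order of two such statements. The \emph{strong control closure} of Danicic et al.~\cite{Danicic} covers both effects.

In Figure~\ref{fig:example}, the loop on $u$ may run forever, so $p,a,b,c$ are all NTSCD on $u$. No node is NTSCD on $p$, because $a,b,c$ are executed whichever way $p$ branches. Still, $p$ decides whether $b$ precedes $c$, so the pair $\{b,c\}$ is DOD on $p$. The pair $\{a,b\}$ is not. Accordingly, the strong control closure of $\{u,b,c\}$ contains $p$, while $\{u,a,b\}$ is already closed.

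\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,semithick,every node/.style={draw,circle,minimum size=6.5mm,inner sep=1pt}]
\node (u) at (0,0) {$u$}; \node (p) at (1.6,0) {$p$};
\node (a) at (3.2,.7) {$a$}; \node (b) at (4.8,0) {$b$}; \node (c) at (3.2,-.7) {$c$};
\path[->] (u) edge[loop left] (u) (u) edge (p) (p) edge (a) (p) edge (c)
          (a) edge (b) (b) edge (c) (c) edge (a);
\end{tikzpicture}
\caption{A control flow graph with both kinds of strong control dependence.}
\label{fig:example}
\end{figure}

Chalupa, Kla\v{s}ka, Strej\v{c}ek, and Tomovi\v{c}~\cite{CKST} compute NTSCD in time $O(|V|^2)$, and DOD and strong control closures in time $O(|V|^3)$, on graphs of out-degree at most two. The first two bounds match the largest possible sizes of the relations. This leaves open what the relations cost when they are smaller, and what the closure costs, since it has at most $|V|$ elements. We address both questions.

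Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:ntscd} builds, in linear time, a tree from which NTSCD can be read off. Section~\ref{sec:dod} gives the algorithm and the lower bound for DOD. Section~\ref{sec:cc} treats control closures, and Section~\ref{sec:conclusion} compares the bounds.

\subsection{Contributions}

Write $\sz=|V|+|E|$. The algorithms below are deterministic and work on all directed graphs. They need no start node, exit node, reducibility, or bound on the out-degree.
\begin{enumerate}
\item The strong control closure of a set, and also its closure under NTSCD and DOD, can be computed in time $O(\sz)$ (Theorems~\ref{thm:closure} and~\ref{thm:equiv}). Both can be maintained under online insertions into the set in \emph{total} time $O(\sz)$ (Theorem~\ref{thm:online}).
\item NTSCD can be listed in time $O(\sz+N)$, where $N$ is its size (Theorem~\ref{thm:ntscd}).
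\item DOD can be listed in time $O(\sz(1+\sqrt D)+D)$, where $D$ is its size (Theorem~\ref{thm:dod}). On control flow graphs this is at most $O(|V|^2+D)$.
\item The DOD bound is optimal up to subpolynomial factors, unless $n$ given reachability queries in an acyclic graph of size $n$ can be answered in time $O(n^{2-\varepsilon})$ for some $\varepsilon>0$. Such an algorithm would refute the $k$-Cycle Hypothesis. Conversely, it would also speed up the computation of DOD (Theorem~\ref{thm:lower}).
\end{enumerate}
The bounds in items 1 and 2 are optimal unconditionally.

\subsection{Related Work}

Podgurski and Clarke~\cite{PC} introduced a termination sensitive control dependence for graphs with a unique exit reachable from every node. For such graphs, Bilardi and Pingali~\cite{BP} compute it in optimal time by representing it as a family of paths in a tree; see also~\cite{PB}. For general graphs, Hecker, Bischof, and Snelting~\cite{Hecker,HBS} represent the relation ``lies on all maximal paths from'' by a pseudo-forest and obtain NTSCD as a generalized dominance frontier. Our tree is their pseudo-forest with the cycles contracted. What Section~\ref{sec:ntscd} adds is a linear-time construction for all graphs. It combines the counting procedure of~\cite{CKST} with the interval partition of Allen and Cocke~\cite{AC}, run against the direction of the edges.

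The closest work on DOD is~\cite{CKST}. It shows that the nodes dependent on a predicate are arranged in a cycle and that the dependent pairs form a product of two arcs. Lemmas~\ref{lem:arcs} and~\ref{lem:product} restate these facts in our notation.

Danicic et al.~\cite{Danicic} compute strong control closures in time $O(|V|^4)$. The best earlier bounds known to us are the cubic ones of Chalupa et al.~\cite{CKST} and Masud~\cite{Masud}. Masud also points out that slicing needs the closure repeatedly, which motivates our online algorithm. The device of deleting the edges that leave the slicing criterion appears in Hecker's thesis~\cite{Hecker}. For classical control dependence, the closure of a set given in advance is an iterated dominance frontier and can be found in linear time~\cite{SG}.

The $k$-Cycle Hypothesis was formulated by Ancona et al.~\cite{Ancona}. Its consequence for reachability between given pairs of nodes is shown by Dalirrooyfard et al.~\cite{DJVW}.

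\section{Preliminaries}\label{sec:prelim}

A \emph{graph} $G=(V,E)$ is finite and directed and may have self-loops. A \emph{predicate} is a node with at least two successors. A \emph{control flow graph (CFG)} is a graph of out-degree at most two, so $\sz=O(|V|)$ for CFGs. Paths may repeat nodes and may consist of a single node. A path is \emph{maximal} if it is infinite or ends in a node without successors. A strongly connected component (SCC) is \emph{terminal} if no edge leaves it. In a rooted tree, every node counts as its own ancestor, and a \emph{vertical path} leads from a node to one of its ancestors.

We use the standard RAM with words of $\Theta(\log\sz)$ bits and three known results. SCCs can be found in linear time~\cite{Tarjan}. Nearest common ancestors in a tree can be found in constant time after linear preprocessing~\cite{HT}. If a node $r$ is reachable from all nodes, then the \emph{postdominator tree}, in which the ancestors of $v$ are the nodes lying on all paths from $v$ to $r$, can be built in linear time~\cite{AHLT,BGKRTW}. We also answer batches of queries of the form ``find the ancestor of $v$ at depth $d$''. This takes linear time by a depth-first traversal that keeps its stack in an array.

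For nodes $v$ and $h$, let
\[
M(v)=\{n\mid \text{every maximal path from $v$ contains $n$}\},\qquad
A(h)=\{v\mid h\in M(v)\}.
\]

\begin{lemma}\label{lem:basic}
The following hold in every graph.
\begin{enumerate}
\item[(a)] We have $v\in M(v)$. For $n\ne v$, we have $n\in M(v)$ if and only if $v$ has a successor and $n\in M(s)$ for all successors $s$ of $v$.
\item[(b)] If $u\in M(v)$, then $M(u)\subseteq M(v)$.
\item[(c)] If $n\in M(v)$ and some path from $v$ to $u$ does not contain $n$ before its last position, then $n\in M(u)$.
\item[(d)] If $a,b\in M(v)$, then $b\in M(a)$ or $a\in M(b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate, and (b) holds because a suffix of a maximal path is maximal. For (c), append any maximal path from $u$ to the given path. For (d), cut a maximal path from $v$ at the first occurrence of $a$ or $b$ and apply (c).
\end{proof}

\section{Non-termination sensitive control dependence}\label{sec:ntscd}

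\begin{definition}[NTSCD~\cite{Ranganath}]
We write $\ntscd{p}{n}$ if $p$ has successors $s_1,s_2$ with $n\in M(s_1)$ and $n\notin M(s_2)$.
\end{definition}

\subsection{Algorithm of Chalupa et al.\ for NTSCD}

The algorithm of~\cite{CKST} computes $A(h)$ separately for each node $h$ by a backward search with counters. Algorithm~\ref{alg:attract} is a version of this search that initializes a counter only when it is first needed. For this purpose each counter is stamped with the number of the call that last used it.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Procedure{attract}{$h$}
  \State $X\gets\{h\}$; push $h$ on an empty stack
  \While{the stack is not empty}
    \State pop a node $u$
    \For{each predecessor $v\ne h$ of $u$}
      \If{$v$ is seen for the first time in this call}
        \State $v.\mathit{counter}\gets$ the out-degree of $v$
      \EndIf
      \State decrement $v.\mathit{counter}$
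      \If{$v.\mathit{counter}=0$} add $v$ to $X$ and push it \EndIf
    \EndFor
  \EndWhile
  \State \Return $X$
\EndProcedure
\end{algorithmic}
\caption{Computing $A(h)$, after~\cite{CKST}}
\label{alg:attract}
\end{algorithm}

\begin{lemma}\label{lem:attract}
The call $\proc{attract}(h)$ returns $A(h)$ in time linear in $|A(h)|$ plus the number of edges ending in $A(h)$. Every node of $A(h)\setminus\{h\}$ has a successor, and all its successors are added to $X$ before it.
\end{lemma}
\begin{proof}
A node $v\ne h$ is added exactly when the last of its successors is processed. This gives the second claim and, by induction and Lemma~\ref{lem:basic}(a), the inclusion $X\subseteq A(h)$. At the end, every node outside $X$ has either no successor or a successor outside $X$. It therefore starts a maximal path that avoids $X$, and is not in $A(h)$. Only edges ending in $X$ are inspected, each of them once.
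\end{proof}

In particular, calls that return pairwise disjoint sets take time $O(\sz)$ together.

\subsection{New algorithm for NTSCD}

We first find the inclusion-maximal sets $A(h)$, which partition the graph. Inside each of them, the problem reduces to ordinary postdominance.

\begin{definition}[Root, core, basin]
A node $r$ is a \emph{root} if $r\in M(u)$ for all $u\in M(r)$. In this case $M(r)$ is called a \emph{core} and $A(r)$ is its \emph{basin}.
\end{definition}

By Lemma~\ref{lem:basic}(b), every node $u$ of a core $M(r)$ is a root with $M(u)=M(r)$ and $A(u)=A(r)$. In Figure~\ref{fig:example}, the cores are $\{u\}$ and $\{a,b,c\}$, with basins $\{u\}$ and $\{p,a,b,c\}$.

\begin{lemma}\label{lem:basins}
The basins partition $V$, and $M(v)$ is contained in the basin of $v$. If $v$ has a successor in another basin, then $M(v)=\{v\}$, so $v$ is a root.
\end{lemma}
\begin{proof}
Choose $r\in M(v)$ with $|M(r)|$ minimum. For $u\in M(r)$, Lemma~\ref{lem:basic}(b) and minimality give $M(u)=M(r)$, so $r$ is a root. By Lemma~\ref{lem:basic}(d), all roots in $M(v)$ belong to the same core. Thus $v$ lies in exactly one basin. If $n\in M(v)$, then the core contained in $M(n)$ is contained in $M(v)$, so $n$ and $v$ have the same basin. If moreover $n\ne v$, then $n\in M(s)$ for all successors $s$ of $v$, and all of them lie in this basin too.
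\end{proof}

So a known basin reveals roots of the basins that have an edge into it. The procedure \proc{partition} in Algorithm~\ref{alg:basins} follows these edges.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Procedure{claim}{$r$}
  \State add $r$ to $R$
  \For{$u\in\proc{attract}(r)$}
    \State assign $u$ to $r$ and append the predecessors of $u$ to $L$
  \EndFor
\EndProcedure
\Statex
\Procedure{partition}{$G,S$}
  \State $R\gets\emptyset$; $L\gets$ the empty list; all nodes are unassigned
  \For{$r\in S$} $\proc{claim}(r)$ \EndFor
  \While{$L$ is not empty}
    \State remove a node $v$ from $L$
    \If{$v$ is unassigned} $\proc{claim}(v)$ \EndIf
  \EndWhile
  \State \Return $R$
\EndProcedure
\Statex
\Procedure{findRoot}{$z_1\ldots z_k$} \Comment{a simple cycle, initially unmarked}
  \For{$i=k,k-1,\ldots,1$}
    \If{$z_i$ is unmarked}
      \State $r\gets z_i$; mark all nodes of $\proc{attract}(z_i)$
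    \EndIf
  \EndFor
  \State \Return $r$
\EndProcedure
\end{algorithmic}
\caption{Finding roots and basins}
\label{alg:basins}
\end{algorithm}

\begin{lemma}\label{lem:partition}
Let $S$ be a set of roots of distinct basins. Then $\proc{partition}(G,S)$ runs in time $O(\sz)$ and returns a set $R\supseteq S$ of roots of distinct basins. The union of these basins is the set of nodes from which $S$ is reachable. Every $r\in R\setminus S$ satisfies $M(r)=\{r\}$.
\end{lemma}
\begin{proof}
Between calls of \proc{claim}, the assigned nodes form a union of basins and all of them reach $S$. Indeed, an unassigned node $v$ taken from $L$ has an assigned successor. Hence it reaches $S$, and by Lemma~\ref{lem:basins} it is a root of a new basin and $M(v)=\{v\}$. At the end, the assigned set contains $S$ and is closed under predecessors. The calls of \proc{attract} return disjoint sets, which gives the time bound.
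\end{proof}

It remains to find the first roots. A terminal SCC with a cycle offers no obvious candidate, and trying all its nodes could take quadratic time. One backward sweep along a cycle is enough.

\begin{lemma}\label{lem:findroot}
The procedure \proc{findRoot} returns a root. The sets that it obtains from \proc{attract}, except for the last one, are pairwise disjoint.
\end{lemma}
\begin{proof}
Repeating the cycle forever gives a maximal path, so $M(z_1)\subseteq\{z_1,\ldots,z_k\}$. Let $j$ be the largest index with $z_j\in M(z_1)$. By Lemma~\ref{lem:basic}(c), the nodes $z_1,\ldots,z_j$ lie in $A(z_j)$. Since $M(z_j)\subseteq M(z_1)\subseteq\{z_1,\ldots,z_j\}$, the node $z_j$ is a root. It lies in no $A(z_l)$ with $l>j$, so it is unmarked when the loop reaches it. The call $\proc{attract}(z_j)$ marks all remaining nodes of the cycle, and $z_j$ is returned.

Suppose that the calls for $z_l$ and $z_i$, where $l>i\ge j$, return intersecting sets. As $z_i$ was unmarked, $z_l\notin M(z_i)$. Lemma~\ref{lem:basic}(d) gives $z_i\in M(z_l)$. Applying Lemma~\ref{lem:basic}(c) to the path $z_l\ldots z_kz_1$ gives $z_i\in M(z_1)$. Hence $i=j$.
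\end{proof}

Now consider a basin $B=A(r)$ with core $C=M(r)$. Let $G_B$ be the graph induced by $B$ without the edges leaving $r$. By Lemma~\ref{lem:attract}, it is acyclic and $r$ is its only node without successors. Let $\anc(v)$ be the set of ancestors of $v$ in the postdominator tree of $G_B$.

\begin{lemma}\label{lem:core}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] $M(v)=\anc(v)\cup C$ for all $v\in B$.
\item[(b)] If $r$ has a successor in $G$ and all its successors lie in $B$, then $C=\anc(x)$, where $x$ is their nearest common ancestor. Otherwise $C=\{r\}$.
\item[(c)] List $C$ as $c_1,\ldots,c_k=r$ going up the tree. If $k\ge2$, then every maximal path from $c_i$ in $G$ visits $C$ infinitely often, in the order $c_i,c_{i+1},c_{i+2},\ldots$, with indices modulo $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every maximal path from $v$ begins with a path from $v$ to $r$ in $G_B$, so $\anc(v)\cup C\subseteq M(v)$. If $n\in M(v)\setminus\anc(v)$, then some path from $v$ to $r$ avoids $n$, and $n\in C$ by Lemma~\ref{lem:basic}(c).

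(b) If $C\ne\{r\}$, then Lemma~\ref{lem:basic}(a) shows that $r$ has a successor and that all its successors lie in $B$. Assume that this condition holds. Part (a) and Lemma~\ref{lem:basic}(a) give $\anc(x)\subseteq C$. Conversely, every cycle through a node of $C$ contains all of $C$, because it can be repeated forever. For a successor $s$ of $r$, any path from $s$ to $r$ forms such a cycle together with the edge $(r,s)$. Hence $C\subseteq\anc(s)$ for every $s$, and so $C\subseteq\anc(x)$.

(c) An edge $(r,s)$ and a path from $s$ to $r$ in $G_B$ form a simple cycle $Z$ that passes $c_1,\ldots,c_k$ in this order. A maximal path from $c_i$ meets $C$ again, as $c_{i+1}\in M(c_i)$. Suppose that it does so first in $c_j\ne c_{i+1}$. Continuing along $Z$ from $c_j$ to $c_i$, with no step if $c_j=c_i$, we obtain a cycle through $c_i$ that misses $c_{i+1}$. This is impossible.
\end{proof}

In each postdominator tree, contract the core to a single node. Make these nodes the children of a new node $\top$. Call the resulting tree $T$, and let $[v]$ be the node of $T$ that contains $v$.

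\begin{theorem}\label{thm:tree}
The basins, the cores with their cyclic orders, and the tree $T$ can be computed in time $O(\sz)$. For all nodes $n,v$, we have $n\in M(v)$ if and only if $[n]$ is an ancestor of $[v]$ in $T$.
\end{theorem}
\begin{proof}
We pick one root in each terminal SCC. If the SCC has no edge, its only node is a root. Otherwise we walk in it until a node repeats and apply \proc{findRoot} to the resulting simple cycle. Nodes $h,h'$ of different terminal SCCs do not reach each other, so $A(h)\cap A(h')=\emptyset$ by Lemma~\ref{lem:basic}(d). Hence the chosen roots have distinct basins, and by Lemma~\ref{lem:findroot} each node is returned by at most two calls of \proc{attract}. Every node reaches a chosen root, so \proc{partition} finds all basins. The graphs $G_B$ are disjoint, and their postdominator trees take linear time in total. Lemma~\ref{lem:core} gives the rest.
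\end{proof}

For a node $p$ with at least one successor, let $\ell(p)$ be the nearest common ancestor in $T$ of the nodes $[s]$, where $s$ ranges over the successors of $p$. For an edge $(p,s)$, let $P(p,s)$ be the possibly empty vertical path from $[s]$ up to, but excluding, $\ell(p)$.

\begin{theorem}\label{thm:ntscd}
We have $\ntscd{p}{n}$ if and only if $[n]$ lies on $P(p,s)$ for some successor $s$ of $p$. The NTSCD relation can be listed in time $O(\sz+N)$, where $N$ is its size.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:tree}, $\ntscd{p}{n}$ means that $[n]$ is an ancestor of $[s]$ for some but not all successors $s$. This is the first claim. To process $p$, walk up from each $[s]$ until reaching $\ell(p)$ or a node already visited for $p$. Output the elements of every newly visited node. Each step produces at least one new dependence.
\end{proof}

\section{Decisive order dependence}\label{sec:dod}

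\begin{definition}[DOD~\cite{Ranganath}]
For distinct nodes $p,a,b$, we write $\dod{p}{a}{b}$ if $a,b\in M(p)$ and $p$ has successors $s_1,s_2$ such that all maximal paths from $s_1$ meet $a$ before any occurrence of $b$, and all maximal paths from $s_2$ meet $b$ before any occurrence of $a$. The number of these dependencies is denoted by $D$.
\end{definition}

The algorithm of~\cite{CKST} builds an auxiliary graph on $M(p)$ for every predicate $p$ and extracts a cycle from it, in time $O(|V|^2)$ per predicate. These cycles are the cores, which Theorem~\ref{thm:tree} provides all at once. What remains is to find out where paths enter them.

\subsection{New algorithm for DOD: entry sets}

Let $C$ be a core with basin $B$. For $x,y\in C$, the \emph{arc} $[x,y]$ consists of the nodes from $x$ to $y$ in the cyclic order, with $[x,x]=\{x\}$. For $x\ne y$, the half-open arcs $[x,y)$ and $(x,y]$ have the usual meaning. Note that $(x,y]$ and $(y,x]$ partition $C$.

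\begin{definition}[Entry set]
For $v\in B$, the set $\En(v)$ consists of the nodes in which maximal paths from $v$ first meet $C$. Its least element in the order $c_1,\ldots,c_k$ is denoted by $\rho(v)$. We put $\kappa=\max_{v\in V}|\En(v)|$.
\end{definition}

We have $\En(c)=\{c\}$ for $c\in C$. For $v\in B\setminus C$, the set $\En(v)$ is the union of the entry sets of the successors of $v$. Since $B\setminus C$ induces an acyclic graph, all values $\rho(v)$ can be computed in time $O(\sz)$. All entry sets can be computed in time $O(\kappa\sz)$ by merging sorted lists.

\begin{lemma}\label{lem:arcs}
We have $\dod{p}{a}{b}$ if and only if $a,b$ are distinct nodes of a core $C$ with basin $B$, the node $p$ lies in $B\setminus C$, and $p$ has successors $s_1,s_2$ with $\En(s_1)\subseteq(b,a]$ and $\En(s_2)\subseteq(a,b]$.
\end{lemma}
\begin{proof}
Let $s_1,s_2$ witness $\dod{p}{a}{b}$. Then $a,b\in M(s_1)\cap M(s_2)$, and Lemma~\ref{lem:basic}(c) gives $b\in M(a)$ and $a\in M(b)$. By Theorem~\ref{thm:tree}, $[a]=[b]$, so $a$ and $b$ lie in one core $C$. Its basin contains $p$. If $p$ were in $C$, then by Lemma~\ref{lem:core}(c) all maximal paths from $p$ would meet $a$ and $b$ in the same order. So $p\notin C$.

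By Lemma~\ref{lem:core}(c), a maximal path that first meets $C$ in $c$ meets $a$ before $b$ exactly when $c\in(b,a]$. This gives the two inclusions, and also the converse implication.
\end{proof}

The next lemma lets us charge the cost of the entry sets to the output.

\begin{lemma}\label{lem:kappa}
We have $D\ge\binom{\kappa}{2}$. Hence $\kappa\le1+\sqrt{2D}$.
\end{lemma}
\begin{proof}
Let $|\En(v)|=\kappa$ and take distinct $a,b\in\En(v)$. Call a node of the basin \emph{mixed} if its entry set meets both $(b,a]$ and $(a,b]$. The node $v$ is mixed and no core node is. By acyclicity, some mixed node $p$ has no mixed successor. The entry set of each successor of $p$ lies in one of the two arcs, and both arcs occur. Thus $\dod{p}{a}{b}$ by Lemma~\ref{lem:arcs}. Different pairs $\{a,b\}$ give different dependencies.
\end{proof}

\subsection{New algorithm for DOD: pseudocode and complexity}

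Fix $p\in B\setminus C$ with $t=|\En(p)|\ge2$. List $\En(p)$ in cyclic order as $e_0,\ldots,e_{t-1}$, reading indices modulo $t$. The arcs $S_i=[e_i,e_{i+1})$ partition $C$. For $0\le j<t$, define
\[
f(j)=\min\{\,i>j\mid \En(s)\subseteq\{e_{j+1},\ldots,e_i\}\text{ for some successor $s$ of $p$}\,\}.
\]
The function $f$ is nondecreasing, and $f(j)\le j+t$.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\State compute the basins, the cores, and all entry sets
\For{each node $p$ with $t=|\En(p)|\ge2$}
  \State compute $f(0),\ldots,f(t-1)$
  \For{$j=0,\ldots,t-1$}
    \State $i\gets f(j)$
    \While{$i<t$ and $f(i)\le j+t$}
      \State output $\dod{p}{a}{b}$ for all $a\in S_i$ and $b\in S_j$
      \State $i\gets i+1$
    \EndWhile
  \EndFor
\EndFor
\end{algorithmic}
\caption{The new DOD algorithm}
\label{alg:dod}
\end{algorithm}

\begin{theorem}\label{thm:dod}
Algorithm~\ref{alg:dod} lists the DOD relation of any graph in time $O(\sz(1+\sqrt D)+D)$.
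\end{theorem}
\begin{proof}
By Lemma~\ref{lem:arcs}, nothing depends on a node with a one-element entry set. Let $t\ge2$. If distinct $a,b$ lie in the same arc $S_i$, then one of $(b,a]$ and $(a,b]$ misses $\En(p)$, so they do not depend on $p$. If $b\in S_j$ and $a\in S_i$ with $0\le j<i<t$, then
\[
(b,a]\cap\En(p)=\{e_{j+1},\ldots,e_i\},\qquad
(a,b]\cap\En(p)=\{e_{i+1},\ldots,e_{j+t}\}.
\]
So $\dod{p}{a}{b}$ holds exactly when $f(j)\le i$ and $f(i)\le j+t$. As $f$ is nondecreasing, the inner loop visits exactly these $i$. Each dependence is output once, and each iteration outputs at least one.

For a successor $s$, let $I_s=\{i\mid 0\le i<t,\ e_i\in\En(s)\}$. The least $i>j$ with $\En(s)\subseteq\{e_{j+1},\ldots,e_i\}$ equals $t+\max\{l\in I_s\mid l\le j\}$ if this set is nonempty, and $\max I_s$ otherwise. One scan yields these values for all $j$, so $f$ costs $O(t)$ per successor. The total time is $O(\kappa\sz+D)$, and Lemma~\ref{lem:kappa} completes the proof.
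\end{proof}

\subsection{A matching lower bound}

One might hope for time $O(|V|+D)$, as for NTSCD. The obstacle is the following problem.

\begin{definition}[Batch reachability]
The input is an acyclic graph $H$ and a set of pairs $(x,y)$ of its nodes. The task is to decide for each pair whether $x$ reaches $y$. The size $n$ of the input is the total number of nodes, edges, and pairs.
\end{definition}

One search per pair takes time $O(n^2)$. The \emph{$k$-Cycle Hypothesis}~\cite{Ancona} says that there is no $\varepsilon>0$ such that, for every fixed $k$, a simple cycle of length $k$ in a directed graph with $m$ edges can be detected in randomized time $O(m^{2-\varepsilon})$. It rules out time $O(n^{2-\varepsilon})$ for batch reachability~\cite{DJVW}, by color coding~\cite{AYZ}. Indeed, color the nodes randomly with $1,\ldots,k$. Keep the edges from color $i$ to color $i+1$, redirect the edges from color $k$ to color $1$ to fresh copies of their targets, and delete all other edges. Then ask whether some node of color $1$ reaches its copy. A positive answer yields a $k$-cycle, and a given $k$-cycle is found with probability at least $k^{-k}$.

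For predicates with two successors, we use the product structure discovered in~\cite{CKST}. A \emph{forward} or \emph{backward search} for a set $X\subseteq C$ from $c\in C$ returns the first element of $X$ met when going around $C$ in that direction, starting with $c$ itself.

\begin{lemma}\label{lem:product}
Let $p\in B\setminus C$ have exactly two successors, with entry sets $X$ and $Y$, and fix $x_0\in X$. Let $y_1,y_2$ be the results of the forward and backward searches for $Y$ from $x_0$. Let $x_1,x_2$ be the results of the forward and backward searches for $X$ from $y_1$. If $x_0\in Y$ or $x_1\in[y_1,y_2]$, then no pair is DOD on $p$. Otherwise the pairs DOD on $p$ are exactly the $\{a,b\}$ with $a\in[x_2,y_1)$ and $b\in[y_2,x_1)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:arcs}, we seek the $a,b$ with $X\subseteq(b,a]$ and $Y\subseteq(a,b]$. There are none if $x_0\in Y$. Otherwise $Y\subseteq[y_1,y_2]$, and every arc that contains $Y$ and misses $x_0$ contains $[y_1,y_2]$. So there are none if $x_1\in[y_1,y_2]$ either. In the remaining case, $[x_1,x_2]$ contains $X$ and is disjoint from $[y_1,y_2]$, and every arc that contains $X$ and misses $y_1$ contains $[x_1,x_2]$. The condition thus becomes $[x_1,x_2]\subseteq(b,a]$ and $[y_1,y_2]\subseteq(a,b]$, which is the claim.
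\end{proof}

\begin{lemma}\label{lem:reduction}
Consider a batch reachability instance of size $n$ with $q$ pairs, whose second components take $k\ge1$ distinct values. In time $O(n)$ one can build a CFG with $D\le2k^2+q$ such that each pair has a negative answer exactly when one designated dependence belongs to DOD. All nodes of the CFG are reachable from one start node.
\end{lemma}
\begin{proof}
Let $w_1,\ldots,w_k$ be the second components. The CFG has the following parts.
\begin{itemize}
\item A cycle $z_1t_1z_2t_2\ldots z_kt_k$. Put $Z=\{z_1,\ldots,z_k\}$.
\item For $1\le i<k$, a node $g_i$ with successors $z_i$ and $g_{i+1}$, where $g_k=z_k$.
\item For $1\le i\le k$, a node $h_i$ with successors $t_i$ and $g_1$.
\item Each node $x$ of $H$, with a fan to its successors in $H$, and also to $h_i$ if $x=w_i$. A \emph{fan} from $x$ to $u_1,\ldots,u_d$ consists of a path $x^0x^1\ldots x^dg_1$, where $x^0=x$ and $x^1,\ldots,x^d$ are fresh, and of the edges $(x^{j-1},u_j)$ for $1\le j\le d$.
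\item For each pair $(x,w_i)$, a node $p_{x,i}$ with successors $t_i$ and $x$.
\item A start node with a fan to all nodes of $H$ and all nodes $p_{x,i}$.
\end{itemize}
Every node has a successor, and the graph is acyclic outside the cycle. Hence the cycle is the only core. We have $\En(g_i)=\{z_i,\ldots,z_k\}$, and for each node $x$ of $H$,
\[
\En(x)=Z\cup\{t_i\mid x\text{ reaches }w_i\text{ in }H\}.
\]
If $x$ reaches $w_i$, then the entry sets of the two successors of $p_{x,i}$ intersect, and nothing depends on $p_{x,i}$. Otherwise Lemma~\ref{lem:product} gives exactly one dependence on it, namely $\dod{p_{x,i}}{t_i}{z_i}$.

It remains to count the other dependencies. The entry sets of both successors of a predicate in a fan contain $Z$, so fans contribute nothing. By Lemma~\ref{lem:product}, each $h_i$ contributes one dependence, and each $g_i$ with $i<k$ contributes $|[z_i,z_{i+1})|\cdot|[z_k,z_i)|=4i$. Therefore $D\le q+k+2k(k-1)\le 2k^2+q$.
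\end{proof}

On CFGs with $D\le|V|^\gamma$, where $0<\gamma<2$, Algorithm~\ref{alg:dod} runs in time $O(|V|^{1+\gamma/2})$. For $D\ge|V|^2$ it runs in time $O(D)$, which is optimal. Part (a) below matches the exponent $1+\gamma/2$. Part (b) shows that a quadratic lower bound for DOD is equivalent to one for batch reachability.

\begin{theorem}\label{thm:lower}
The following hold for the problem of listing DOD on CFGs.
\begin{enumerate}
\item[(a)] Let $0<\gamma<2$ and $0<\varepsilon\le\gamma/2$. An algorithm running in time $O(|V|^{1+\gamma/2-\varepsilon})$ on CFGs with $D\le|V|^\gamma$ yields an $O(n^{2-\varepsilon})$ algorithm for batch reachability, and so refutes the $k$-Cycle Hypothesis.
\item[(b)] There is an $O(|V|^{2-\varepsilon}+D)$ algorithm for some $\varepsilon>0$ if and only if batch reachability has an $O(n^{2-\delta})$ algorithm for some $\delta>0$.
\item[(c)] An $O(|V|+D)$ algorithm yields an $O(k^2)$ algorithm for the Boolean product of two $k\times k$ matrices.
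\end{enumerate}
\end{theorem}
\begin{proof}
(a) Take a sufficiently large instance of size $n$ and put $k=\lfloor n^{\gamma/2}/2\rfloor$. Split the pairs into $O(n^{1-\gamma/2})$ groups of at most $k$ pairs. Apply Lemma~\ref{lem:reduction} to each group, and put a path of $n$ new nodes before the start node. Each resulting CFG has $n\le|V|=O(n)$ and $D\le3k^2\le|V|^\gamma$. The total time is $O(n^{1-\gamma/2}\cdot n^{1+\gamma/2-\varepsilon})=O(n^{2-\varepsilon})$.

(b) We may assume $\varepsilon,\delta\le1$. For the forward implication, apply (a) with $\gamma=2-\varepsilon$ and with $\varepsilon/2$ in place of $\varepsilon$.

For the converse, compute the cores and $\rho$ in linear time. Using $\rho$ to choose $x_0$, Lemma~\ref{lem:product} reduces each predicate outside the cores to four searches in entry sets. Build an acyclic graph $H$ of size $O(|V|)$ from $G$ as follows. Delete all edges leaving core nodes. For each core, add a balanced binary tree with leaves $c_1,\ldots,c_k$ in this order and with edges directed away from the leaves. A node $s$ of $G$ reaches a tree node in $H$ exactly when $\En(s)$ contains a leaf below that tree node.

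A search now takes $O(\log|V|)$ reachability queries. Split the cyclic order, read from the starting point of the search, into $O(\log|V|)$ subtrees. Find the first of them that meets $\En(s)$, and descend in it. Running all predicates in lockstep gives $O(\log|V|)$ batch instances of size $O(|V|)$. Including the output, the time is $O(|V|^{2-\delta}\log|V|+D)$.

(c) The product is a batch instance with three layers of $k$ nodes, $k^2$ pairs, and $k$ second components. Lemma~\ref{lem:reduction} gives a CFG with $|V|+D=O(k^2)$.
\end{proof}

\section{Control closures}\label{sec:cc}

Let $U\subseteq V$. We say that a node $v\notin U$ is \emph{settled} by $U$ if either $v$ does not reach $U$, or there is a node $y\in U$ such that every maximal path from $v$ meets $U$ and does so first in $y$.

\begin{definition}[Strong control closure~\cite{Danicic}, in the form used in~\cite{CKST}]
A set $U$ is \emph{strongly control-closed} if it settles every node outside $U$ that is reachable from $U$. A \emph{strong control closure} of $W$ is an inclusion-minimal strongly control-closed superset of $W$.
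\end{definition}

We call $U$ \emph{stable} if it settles all nodes outside $U$, reachable or not. It is \emph{closed under NTSCD} if $\ntscd{p}{n}$ and $n\in U$ imply $p\in U$. It is \emph{closed under DOD} if $\dod{p}{a}{b}$ and $a,b\in U$ imply $p\in U$.

Chalupa et al.\ obtain closures by first computing both relations. By Theorem~\ref{thm:lower}, that approach is unlikely to reach linear time. Even closing a set under DOD alone solves batch reachability: take the cycle in Lemma~\ref{lem:reduction} as the set. Closing under both relations together turns out to be much easier.

\subsection{New algorithm for strong control closure}

Let $G_W$ be $G$ without the edges leaving nodes of $W$. In $G_W$, the nodes of $W$ are roots of distinct basins. The algorithm computes
\[
K(W)=\proc{partition}(G_W,W)
\]
and intersects it with the set $\mathit{Reach}(W)$ of nodes reachable from $W$ in $G$. It needs neither \proc{findRoot} nor the tree $T$.

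\begin{theorem}\label{thm:closure}
For every graph $G$ and every $W\subseteq V$, the set $K(W)$ is the least stable superset of $W$, and $K(W)\cap\mathit{Reach}(W)$ is the least strongly control-closed superset of $W$. Both are computed in time $O(\sz)$.
\end{theorem}
\begin{proof}
In this proof, $M$ and $A$ refer to $G_W$, and $K=K(W)$. Lemma~\ref{lem:partition} gives the time bound. It also shows that $M(r)=\{r\}$ for all $r\in K$, and that the sets $A(r)$ with $r\in K$ partition the nodes that reach $W$. These nodes are the same in $G$ and in $G_W$.

Let $v\notin K$. If $v$ does not reach $W$, then it does not reach $K$. Otherwise $v\in A(r)\setminus\{r\}$ for some $r\in K$. This set contains no node of $K\supseteq W$, so its nodes have the same successors in $G$ as in $G_W$. By Lemma~\ref{lem:attract}, every maximal path from $v$ in $G$ stays in this set until it arrives at $r$. Hence $K$ is stable. Since $\mathit{Reach}(W)$ is closed under successors, $K\cap\mathit{Reach}(W)$ is strongly control-closed.

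Now let $U\supseteq W$. We claim that $U$ settles no node $v\in K\setminus U$. Suppose it does. As $v$ reaches $W$, all maximal paths from $v$ in $G$ first meet $U$ in the same node $y\ne v$. A maximal path from $v$ in $G_W$ is either maximal in $G$ or ends in $W\subseteq U$. In both cases it contains $y$. This contradicts $M(v)=\{v\}$. Consequently, a stable $U$ contains $K$, and a strongly control-closed $U$ contains $K\cap\mathit{Reach}(W)$.
\end{proof}

\subsection{Comparison to NTSCD and DOD}

We now show that, in the presence of NTSCD, we can replace DOD by a rule that uses a single entry $\rho(v)$ of each node. The notation $M$, $\En$, and $\rho$ again refers to $G$.

\begin{definition}[Chord]
An edge $(p,s)$ is a \emph{chord} if $p$ lies in no core and $\rho(p)\ne\rho(s)$. A set $U$ \emph{cuts} the chord if it meets both $[\rho(p),\rho(s))$ and $[\rho(s),\rho(p))$. The set is \emph{closed under chords} if it contains $p$ whenever it cuts a chord $(p,s)$.
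\end{definition}

Here $p$ and $s$ lie in the same basin by Lemma~\ref{lem:basins}. For $x\ne y$ and $a\ne b$ in a core, we have
\begin{equation}\label{eq:cut}
a\in[x,y)\text{ and }b\in[y,x)\quad\Longleftrightarrow\quad x\in(b,a]\text{ and }y\in(a,b].
\end{equation}
For CFGs and sets containing a start node that reaches all nodes, the equivalence of (i) and (iii) below is due to Danicic et al.~\cite{Danicic}.

\begin{theorem}\label{thm:equiv}
For every graph and every $U\subseteq V$, the following are equivalent:
\begin{enumerate}
\item[(i)] $U$ is stable;
\item[(ii)] $U$ is closed under NTSCD and chords;
\item[(iii)] $U$ is closed under NTSCD and DOD.
\end{enumerate}
In particular, $K(W)$ is the closure of $W$ under NTSCD and DOD.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Either rule can apply only to a node that reaches $U$. Let $p\notin U$ be such a node. All maximal paths from $p$, and hence from its successors, first meet $U$ in the same node $y$. If $n\in U\cap M(s)$ for one successor $s$, then $n\in M(y)$ by Lemma~\ref{lem:basic}(c). Then $n\in M(s')$ for all successors $s'$, so $n$ is not NTSCD on $p$.

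Suppose that $U$ cuts a chord $(p,s)$, and let $C$ be the core of the basin of $p$. This basin contains $y$. If $y\notin C$, then no path from $p$ meets a node $c\in C$ before $y$, since Lemma~\ref{lem:basic}(c) would give $y\in M(c)=C$. Hence $\En(p)=\En(y)=\En(s)$, contrary to $\rho(p)\ne\rho(s)$. So $y\in C$. By~\eqref{eq:cut}, there are $a,b\in U\cap C$ with $\rho(p)\in(b,a]$ and $\rho(s)\in(a,b]$. Both $\rho(p)$ and $\rho(s)$ belong to $\En(p)$, so maximal paths from $p$ meet $a$ and $b$ in both orders. But neither node occurs before $y$, and from $y$ on their order is fixed by Lemma~\ref{lem:core}(c). This is a contradiction.

(ii)$\Rightarrow$(iii). Let $\dod{p}{a}{b}$ with $a,b\in U$. Lemma~\ref{lem:arcs} gives successors with $\rho(s_1)\in(b,a]$ and $\rho(s_2)\in(a,b]$. For one $i\in\{1,2\}$, the nodes $\rho(p)$ and $\rho(s_i)$ lie in different arcs. By~\eqref{eq:cut}, $U$ cuts the chord $(p,s_i)$, so $p\in U$.

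(iii)$\Rightarrow$(i). Let $X$ be the set of nodes outside $U$ that reach $U$. For $v\in X\cup U$, let $\Theta(v)$ be the nonempty set of nodes in which paths from $v$ first meet $U$. We claim that $\Theta(v)\subseteq M(v)$. Take a path from $v$ whose only node in $U$ is its last node $u$. If $u\notin M(v)$, then the path has an edge $(p,s)$ with $u\notin M(p)$ and $u\in M(s)$. Lemma~\ref{lem:basic}(a) gives $\ntscd{p}{u}$, although $p\notin U$. This proves the claim.

It follows that every maximal path from a node of $X$ meets $U$. Hence $X$ induces an acyclic graph, and all successors of its nodes lie in $X\cup U$. Suppose that $|\Theta(v)|\ge2$ for some $v\in X$. By acyclicity we can choose $v$ so that $|\Theta(s)|=1$ for all its successors $s$. Then there are successors with $\Theta(s_1)=\{a\}$ and $\Theta(s_2)=\{b\}$, where $a\ne b$. As $a,b\in M(v)$, we get $\dod{v}{a}{b}$, although $v\notin U$. So $|\Theta(v)|=1$ for all $v\in X$, and $U$ is stable.
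\end{proof}

\subsection{Closure of a growing set}

During slicing, the control closure adds predicates, their data dependencies add further nodes, and the closure must be taken again. Repeating Theorem~\ref{thm:closure} could take quadratic time. However, both rules of Theorem~\ref{thm:equiv}(ii) are triggered by hitting vertical paths, and there are only $O(|E|)$ of these. We handle them by combining the doubling technique of~\cite{BF} with the decomposition into word-sized subtrees of~\cite{GT}.

\begin{lemma}\label{lem:stab}
Let $m$ vertical paths in a rooted forest with $n$ nodes be given by their endpoints. There is a data structure with an operation $\proc{stab}(v)$ that reports all paths that contain $v$ and have not been reported before. Its construction and any $q$ calls take time $O(n+m+q)$ in total.
\end{lemma}
\begin{proof}
We first obtain time $O(n\log n+m+q)$. A \emph{segment} is a vertical path whose number of nodes is a power of two. Build a directed graph on the segments and the given paths. Each segment with more than one node receives edges from its two halves. Each given path receives edges from at most two, possibly overlapping, segments whose union it is. This graph has size $O(n\log n+m)$ and can be built within that time by a batch of ancestor queries. A given path contains $v$ exactly when it is reachable from the one-node segment $v$. The call $\proc{stab}(v)$ searches from this segment and never enters anything visited before, in this call or an earlier one.

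To remove the logarithm, add a common root and replace each node $v$ by a vertical chain. From the bottom, the chain has one node for each child of $v$, one node for each path with lower endpoint $v$, the node $v$ itself, and one node for each path with upper endpoint $v$. The top of the chain of each child is attached to the node reserved for that child, and each path gets its reserved nodes as endpoints. Each path contains the same original nodes as before. The new tree has $n'=O(n+m)$ nodes. Each node has at most two children and is an endpoint of at most one path.

Let $b=\lceil\log_2n'\rceil$. Going bottom-up, cut off the remaining subtree of a node as soon as it has at least $b$ nodes. This splits the tree into $O(n'/b)$ connected \emph{clusters} of fewer than $2b$ nodes, and the clusters again form a tree. The \emph{link} of a cluster $Q$ other than the topmost one is the vertical path from the parent of the top node of $Q$ to the top node of the parent cluster.

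A given path passing upwards through clusters $Q_1,\ldots,Q_t$ is the union of its \emph{end pieces} in $Q_1$ and $Q_t$ and of the links of $Q_1,\ldots,Q_{t-2}$. A batch of ancestor queries in the cluster tree finds $Q_{t-1}$ and $Q_{t-2}$, where they exist, and hence the end pieces. For $t\ge3$, we store the vertical path $Q_1\ldots Q_{t-2}$ in the first data structure, built on the cluster tree. This costs $O((n'/b)\log n'+m)=O(n')$.

Each cluster contains $O(b)$ end pieces and links, so a set of them fits into $O(1)$ words. For every node, store the set of those that contain it. These sets are computed bottom-up: take the union over the children in the cluster, omitting the items that end at a child, and add the items that start at the node. For every cluster, store the set of items not yet hit.

The call $\proc{stab}(v)$ intersects the set of $v$ with that of its cluster, and removes the result from the latter. It enumerates the result in constant time per item, using a lowest-set-bit table of size $2^b=O(n')$. For an end piece it reports the corresponding path. For the link of $Q$ it calls $\proc{stab}(Q)$ on the cluster tree and reports the corresponding paths. A flag on each path suppresses repeated reports. Every end piece and link is handled at most once, which gives the bound.
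\end{proof}

\begin{theorem}\label{thm:online}
Let distinct nodes be inserted one at a time into an initially empty set $W$, where each insertion may depend on the earlier answers. After each insertion, one can report the new elements of $K(W)$ and of the strong control closure of $W$. The total time, including preprocessing, is $O(\sz)$.
\end{theorem}
\begin{proof}
Compute $T$, the cores, and $\rho$. Apply Lemma~\ref{lem:stab} to $T$ and the nonempty paths $P(p,s)$. Apply it a second time to the forest in which each core is a path $c_1\ldots c_k$. Each of the two arcs of a chord is a union of at most two vertical paths in this forest, and we store all of these. Each chord gets two flags, one per arc.

We maintain a set $U$, to which every inserted node is added. Whenever a node $u$ joins $U$, we call $\proc{stab}([u])$ in the first structure and, if $u$ lies in a core, $\proc{stab}(u)$ in the second. If $P(p,s)$ is reported, we add $p$ to $U$. If a part of an arc is reported, we set the flag of this arc, and once both flags of a chord $(p,s)$ are set, we add $p$ to $U$.

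By Theorem~\ref{thm:ntscd}, when all new nodes have been processed, $U$ is the least superset of $W$ closed under NTSCD and chords. By Theorem~\ref{thm:equiv}, $U=K(W)$. Each node joins $U$ at most once, so the total time is $O(\sz)$.

We maintain $\mathit{Reach}(W)$ by a search from each inserted node that skips previously reached nodes. By Theorem~\ref{thm:closure}, a node joins the strong control closure as soon as it belongs to both $U$ and $\mathit{Reach}(W)$.
\end{proof}

\begin{corollary}
Let $\Delta\subseteq V\times V$ be any further relation, such as data dependence. The least strongly control-closed superset of $W$ that contains $u$ whenever it contains $v$ and $(u,v)\in\Delta$ can be computed in time $O(\sz+|\Delta|)$.
\end{corollary}
\begin{proof}
Insert the nodes of $W$. Whenever a node joins the strong control closure, insert those of its $\Delta$-predecessors that have not been inserted yet. The final set has the required properties. By induction and Theorem~\ref{thm:closure}, every set with these properties contains it.
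\end{proof}

\section{Conclusion}\label{sec:conclusion}

Table~\ref{tab:all} compares the bounds on CFGs. Strong control closures and NTSCD can be computed in time linear in the input and output. DOD is different: it encodes batch reachability, and its cost includes the term $|V|\sqrt D$. The optimality of this term is conditional, while all upper bounds in the table are unconditional. A slicer need not pay this term, since it can close a set under NTSCD and DOD without ever computing DOD. Our results are asymptotic, and we have not evaluated the algorithms experimentally.

\begin{table}[ht]
\centering
\caption{Running times on a CFG. The sizes of NTSCD and DOD are $N$ and $D$.}
\label{tab:all}
\begin{tabular}{lll}
\toprule
problem & Chalupa et al.~\cite{CKST} & this paper\\
\midrule
NTSCD & $O(|V|^2)$ & $O(|V|+N)$\\
DOD & $O(|V|^3)$ & $O(|V|+|V|\sqrt D+D)$\\
closure under NTSCD and DOD & $O(|V|^3)$ & $O(|V|)$, also online\\
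strong control closure & $O(|V|^3)$, start node in $W$ & $O(|V|)$, any $W$, also online\\
\bottomrule
\end{tabular}
\end{table}

\begin{thebibliography}{99}\small
\bibitem{AC} F.~E. Allen and J.~Cocke. A program data flow analysis procedure. \emph{Commun. ACM} 19(3), 1976.
\bibitem{AYZ} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J. ACM} 42(4), 1995.
\bibitem{AHLT} S.~Alstrup, D.~Harel, P.~W. Lauridsen, and M.~Thorup. Dominators in linear time. \emph{SIAM J. Comput.} 28(6), 1999.
\bibitem{Ancona} B.~Ancona, M.~Henzinger, L.~Roditty, V.~Vassilevska Williams, and N.~Wein. Algorithms and hardness for diameter in dynamic graphs. \emph{ICALP}, 2019. arXiv:1811.12527.
\bibitem{BF} M.~A. Bender and M.~Farach-Colton. The LCA problem revisited. \emph{LATIN}, 2000.
\bibitem{BP} G.~Bilardi and K.~Pingali. A framework for generalized control dependence. \emph{PLDI}, 1996.
\bibitem{BGKRTW} A.~L. Buchsbaum, L.~Georgiadis, H.~Kaplan, A.~Rogers, R.~E. Tarjan, and J.~R. Westbrook. Linear-time algorithms for dominators and other path-evaluation problems. \emph{SIAM J. Comput.} 38(4), 2008.
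\bibitem{CKST} M.~Chalupa, D.~Kla\v{s}ka, J.~Strej\v{c}ek, and L.~Tomovi\v{c}. Fast computation of strong control dependencies. \emph{CAV}, 2021. arXiv:2011.01564.
\bibitem{DJVW} M.~Dalirrooyfard, C.~Jin, V.~Vassilevska Williams, and N.~Wein. Approximation algorithms and hardness for $n$-pairs shortest paths and all-nodes shortest cycles. \emph{FOCS}, 2022. arXiv:2204.03076.
\bibitem{Danicic} S.~Danicic, R.~W. Barraclough, M.~Harman, J.~D. Howroyd, \'A.~Kiss, and M.~R. Laurence. A unifying theory of control dependence and its application to arbitrary program structures. \emph{Theor. Comput. Sci.} 412:6809--6842, 2011.
\bibitem{FOW} J.~Ferrante, K.~J. Ottenstein, and J.~D. Warren. The program dependence graph and its use in optimization. \emph{ACM TOPLAS} 9(3), 1987.
\bibitem{GT} H.~N. Gabow and R.~E. Tarjan. A linear-time algorithm for a special case of disjoint set union. \emph{J. Comput. Syst. Sci.} 30(2), 1985.
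\bibitem{HT} D.~Harel and R.~E. Tarjan. Fast algorithms for finding nearest common ancestors. \emph{SIAM J. Comput.} 13(2), 1984.
\bibitem{Hecker} M.~Hecker. \emph{Timing Sensitive Dependency Analysis and its Application to Software Security}. PhD thesis, Karlsruhe Institute of Technology, 2020.
\bibitem{HBS} M.~Hecker, S.~Bischof, and G.~Snelting. On time-sensitive control dependencies. \emph{ACM TOPLAS} 44(1), 2022.
\bibitem{Masud} A.~N. Masud. Efficient computation of minimal weak and strong control closure. \emph{J. Syst. Softw.}, 2022.
\bibitem{PB} K.~Pingali and G.~Bilardi. Optimal control dependence computation and the Roman chariots problem. \emph{ACM TOPLAS} 19(3), 1997.
\bibitem{PC} A.~Podgurski and L.~A. Clarke. A formal model of program dependences and its implications for software testing, debugging, and maintenance. \emph{IEEE Trans. Softw. Eng.} 16(9), 1990.
\bibitem{Ranganath} V.~P. Ranganath, T.~Amtoft, A.~Banerjee, J.~Hatcliff, and M.~B. Dwyer. A new foundation for control dependence and slicing for modern program structures. \emph{ACM TOPLAS} 29(5), 2007.
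\bibitem{SG} V.~C. Sreedhar and G.~R. Gao. A linear time algorithm for placing $\phi$-nodes. \emph{POPL}, 1995.
\bibitem{Tarjan} R.~E. Tarjan. Depth-first search and linear graph algorithms. \emph{SIAM J. Comput.} 1(2), 1972.
\bibitem{Weiser} M.~Weiser. Program slicing. \emph{IEEE Trans. Softw. Eng.} 10(4), 1984.
\end{thebibliography}

\end{document}
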